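\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathcal U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[Fixed sets of actions on products of spheres]
{Fixed sets of torus and $\Z/p$ actions on products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime. We show that a simply connected finite complex is
rationally elliptic if and only if, after multiplication by odd spheres,
it has the rational homotopy type of the fixed set of a smooth
$\Z/p$-action on a product of spheres. We also show that every iterated
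sphere bundle of stably complex vector bundles is diffeomorphic to the
fixed set of a smooth circle action on a product of spheres. This
determines the rational homotopy types of fixed components of torus
actions on products of odd spheres.
\end{abstract}

\maketitle

\subsection{Introduction}

Which spaces occur as fixed sets of $S^1$- or $\Z/p$-actions on a product
of spheres? For two spheres there is a short list of possible cohomology
rings, \cite{Su}, \cite[VII \S 9]{Bredon}. For more spheres there are
necessary conditions: the Smith inequalities, Poincar\'e duality, the
mod $4$ congruences of Sikora \cite{Sikora} and Allday--Hanke--Puppe
\cite{AHP}, and, for tori, restrictions on rational homotopy groups
\cite{Allday, AP}. This paper is concerned with sufficient conditions.

Our main result, Theorem \ref{Zp}, answers the question for $\Z/p$ and
simply connected fixed sets, up to rational homotopy and factors of odd
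spheres. The spaces which occur are exactly the elliptic ones. For circle
actions we realize a smaller class of manifolds, but up to diffeomorphism
and without extra factors, see Theorem \ref{torus}.

We leave two things open. We do not know whether Theorem \ref{Zp} holds
for $S^1$ in full generality. We also prove nothing about free actions,
and so do not advance the rank conjecture for products of spheres; for
that problem see \cite{Hanke, VandeBogert}.

By a {\em product of spheres} we mean a product of standard smooth
spheres of dimension at least $2.$ We write $X\sim Y$ if $X$ and $Y$ have
isomorphic minimal Sullivan models. A simply connected space is
{\em elliptic} if its rational cohomology and its rational homotopy are
both finite dimensional. Our reference for rational homotopy theory is
\cite{FHT}. The letter $S$ will always stand for a product of odd
spheres.

\subsection{Torus actions}
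\label{sTorus}

A {\em tower of height $k$} is a manifold $B_k$ obtained as follows:
$B_0$ is a point, and $B_j$ is the unit sphere bundle of a stably complex
real vector bundle of rank at least $2$ over $B_{j-1}.$ Compact
nilmanifolds, unitary groups and complex Stiefel manifolds are towers.

\begin{theorem}\label{torus}(Proof in Section \ref{sTorus-proof})
Every tower of height $k$ is diffeomorphic to the fixed set of a smooth
$S^1$-action on a product of $k$ spheres. The dimensions of these spheres
have the same parities as the dimensions of the fibers of the tower.
\end{theorem}

Let a torus act smoothly on a closed elliptic manifold $M$ and let $F$ be
a fixed component. Allday proved that the minimal model of $F$ has no
more generators of either parity than that of $M,$ and that the
difference between the numbers of odd and even generators is the same for
both, \cite{Allday}, \cite[\S 3.3]{AP}. This gives the ``only if'' part
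of (1) below.

\begin{corollary}\label{torus-Q}(Proof in Section \ref{sCor-proof})
\begin{enumerate}
\item A minimal Sullivan algebra is the model of a fixed component of a
smooth torus action on a product of $k$ odd spheres if and only if it has
exactly $k$ generators, all of odd degree.
\item Let $Y$ be an elliptic space with a minimal model whose even
generators are cocycles. Then $M^{S^1}\sim Y\times S$ for some $S$ and
some smooth $S^1$-action on a product of spheres $M.$
\end{enumerate}
\end{corollary}

Part (2) applies, for instance, to all simply connected compact
homogeneous spaces. For the realization of algebraic models by torus
actions on finite complexes whose homotopy type is prescribed only
rationally, see \cite{Zoller}.

\subsection{$\Z/p$-actions}
\label{sZp}

For $\Z/p$ no assumption on the minimal model is needed.

\begin{theorem}\label{Zp}(Proof in Sections \ref{sZp-proof} and
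\ref{sConverse})
Let $p$ be a prime. The following conditions on a simply connected finite
complex $Y$ are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is elliptic.
\item[(ii)] There is a smooth $\Z/p$-action on a product of spheres $M$
such that $M^{\Z/p}$ is simply connected and $M^{\Z/p}\sim Y\times S$
for some $S.$
\end{enumerate}
The action in (ii) can be chosen to be trivial on $H^*(M;\Z)$ and to
satisfy $\dim H^*(M^{\Z/p};\F_p)=\dim H^*(M;\F_p).$
\end{theorem}

The factor $S$ cannot be omitted. For example, the fixed set of an
involution on $M$ has even Euler characteristic, so it is not a rational
$\C P^2.$

The implication (ii)$\Rightarrow$(i) is a counterpart of Allday's
theorem, and it follows from Smith theory and the Eilenberg--Moore
construction. The substance of the theorem is the other implication,
which rests on the following notion.\vspace*{.1in}

\noindent{\bf Definition} {\em A simply connected space $Y$ degenerates
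to a product of spheres $F_0$ if there are a graded vector space
$W=W^{\geq 2}$ with a finite ordered basis and a $\Q[\lambda]$-linear
differential $d_\lambda$ on the algebra $\Q[\lambda]\otimes\Lambda W,$
$\deg\lambda=0,$ such that:
\begin{enumerate}
\item for each basis element $v,$ $d_\lambda v$ involves only earlier
basis elements;
\item $(\Lambda W,d_\lambda)$ is a model of $Y$ for every rational
$\lambda\neq 0;$
\item $(\Lambda W,d_0)$ is the tensor product of the minimal models of
the factors of $F_0,$ each generated by basis elements.
\end{enumerate}}

\begin{theorem}\label{replace}(Proof in Section \ref{sReplace-proof})
Suppose that a simply connected finite complex $Y$ degenerates to
$S^{n_1}\times\dots\times S^{n_k}.$ Then for every prime $p$ there is a
finite $\Z/p$-CW complex
$$X\simeq S^{n_1+2}\times\dots\times S^{n_k+2}$$
whose fixed set $F$ is simply connected and satisfies $F\sim Y$ and
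$\dim H^*(F;\F_p)=2^k.$
\end{theorem}

The view of fixed sets as deformations is due to Puppe \cite{Puppe}. His
deformation parameter is the polynomial generator of $H^*(BG),$ whereas
ours is a highly divisible integer. We build $X$ by attaching free cells
to $F,$ as in the converse to Smith theory of Jones \cite{Jones} and its
extension by Cappell, Weinberger and Yan \cite{CWY}. Those constructions
start from a mod $p$ homology equivalence from $F$ to a known fixed set.
We have no such map. We use instead maps from both spaces to a third one
with finite homotopy groups.

\subsection{Examples}

\begin{example}
Bredon \cite[VII \S 10]{Bredon} found a circle action on
$S^3\times S^5\times S^9$ whose fixed set is a sphere bundle of total
Betti number $6.$ Theorem \ref{torus} generalizes this example, without
control of the dimensions. For instance, the nilmanifold of unitriangular
$n\times n$ matrices has total Betti number $n!$ by
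\cite{Nomizu, Kostant}. It is the fixed set of a circle action on a
product of odd spheres of total Betti number $2^{n(n-1)/2}.$
\end{example}

\begin{example}
Let $Y$ have the minimal model $\Lambda(x_2,y_3,x_4,u_3,u_5,u_7),$ where
subscripts are degrees, $dx_2=dy_3=0,$ and
$$dx_4=x_2y_3,\quad du_3=x_2^2,\quad du_5=x_2x_4+y_3u_3,\quad
du_7=x_4^2+2y_3u_5.$$
Then $Y$ is elliptic, and $x_4$ is not the linear part of any cocycle.
A tower has a Sullivan model in which all even generators are cocycles.
Hence no $Y\times S$ is rationally a tower, although Theorem \ref{Zp}
applies to $Y.$
\end{example}


\section{Degenerations of elliptic spaces}
\label{sDeg}

\begin{proposition}\label{degenerate}
If $Y$ is elliptic, then $Y\times S$ degenerates to a product of spheres
for some $S.$
\end{proposition}

\begin{proof}
Let $(\Lambda V,d)$ be the minimal model of $Y,$ with even generators
$x_i$ and odd generators $y_j.$ In this proof $\equiv$ denotes congruence
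modulo the ideal generated by all odd generators. By Halperin's
finiteness criterion \cite{Halperin}, \cite[Prop. 32.4]{FHT}, the
quotient of $\Lambda V$ by the $y_j$ and the $dy_j$ is finite
dimensional. Hence, for some $s\geq 1$ and some homogeneous polynomials
$a_{ij}$ in the even generators, $x_i^{2^s}\equiv\sum_j a_{ij}\,dy_j.$
The element $w_i=\sum_j a_{ij}y_j$ then satisfies
$dw_i\equiv x_i^{2^s}.$

Put $x_{i,0}=x_i.$ For $0\leq a\leq s-2$ adjoin an even generator
$x_{i,a+1}$ and an odd generator $z_{i,a}$ with
$$dx_{i,a+1}=d(x_{i,a}^2),\qquad dz_{i,a}=x_{i,a}^2-x_{i,a+1}.$$
This tensors the model with a contractible algebra. There are homogeneous
polynomials $b_{i,a}$ in the even generators such that
$$x_{i,s-1}^2-x_i^{2^s}=\sum_{a\leq s-2}b_{i,a}\,(x_{i,a}^2-x_{i,a+1}).$$
So $w_i'=w_i+\sum_a b_{i,a}z_{i,a}$ satisfies $dw_i'\equiv x_{i,s-1}^2.$
Finally, adjoin odd generators $z_{i,s-1}$ with $dz_{i,s-1}=dw_i'.$ The
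elements $z_{i,s-1}-w_i'$ are cocycles and free generators. Therefore the
resulting algebra $(\Lambda W,d)$ is a model of $Y\times S,$ where $S$
has one factor for each $i.$ We order the basis of $W$ by taking first
that of $V,$ then the new $x_{i,a},$ and then the $z_{i,a},$ both by
increasing $a.$

Let $L=2^s+1.$ Give a generator $v$ the weight
$\omega(v)=L\deg v+\epsilon(v),$ where
$$\epsilon(x_{i,a})=2^a-1,\qquad \epsilon(y_j)=2^s,\qquad
\epsilon(z_{i,a})=L+2^{a+1}-2,$$
and extend $\omega$ and $\epsilon$ additively to monomials. Note that
$\omega(z_{i,a})=\omega(x_{i,a}^2).$

We claim that every monomial $\mu$ in $dv$ has $\omega(\mu)>\omega(v),$
except for $x_{i,a}^2$ in $dz_{i,a}.$ There are three cases.
\begin{itemize}
\item If $v$ is $x_{i,a}$ or $y_j,$ then
$\omega(\mu)\geq L(\deg v+1)>\omega(v).$
\item If $v=z_{i,a}$ with $a\leq s-2,$ then $\mu=x_{i,a+1}$ has weight
$\omega(v)+1.$
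\item If $v=z_{i,s-1},$ then $\mu$ contains an odd generator, so
$\epsilon(\mu)\geq 2^s>\epsilon(x_{i,s-1}^2).$
\end{itemize}

Write $dv=\sum c_\mu\mu$ and define
$d_\lambda v=\sum c_\mu\lambda^{\omega(\mu)-\omega(v)}\mu.$ For
$\lambda\neq 0$ this is the conjugate of $d$ by the automorphism
$v\mapsto\lambda^{\omega(v)}v.$ By the claim, $d_\lambda$ is polynomial
in $\lambda,$ $d_0z_{i,a}=x_{i,a}^2,$ and $d_0$ vanishes on the other
generators.
\end{proof}


\section{Congruent spaces}
\label{sCong}

The purpose of this section is to turn a degeneration into an integral
approximation.

\begin{proposition}\label{congruent}
Let a simply connected finite complex $Y$ degenerate to $F_0.$ Let
$j:F_0\to K$ be a map to a simply connected complex all of whose homotopy
groups are finite, and let $p$ be a prime. Then there are a simply
connected finite complex $F\sim Y$ with $\dim F\leq\dim F_0+1,$ a map
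$j':F\to K,$ and an isomorphism of graded vector spaces
$$\theta:H^*(F_0;\F_p)\to H^*(F;\F_p)$$
such that $\theta j^*=j'^*.$
\end{proposition}

\subsection{Polynomial cocycles}
\label{sPoly}

We first describe spaces by polynomial equations on cochains, in the
spirit of \cite{Ekedahl} and \cite{Getzler}. For a simplicial set, let
$\Omega^*$ denote the rational polynomial forms and $C^*$ the normalized
rational cochains. By Dupont \cite{Dupont}, see also
\cite[\S 3]{Getzler}, integration $I:\Omega^*\to C^*$ has a natural right
inverse chain map $E,$ and there is a natural linear operator $h$ with
\begin{equation}\label{dupont}
dh+hd=1-EI.
\end{equation}

Let $(\Lambda W,d_\lambda)$ be the degeneration. Given cochains $c_v$ of
degree $\deg v,$ one for each basis element, define recursively an
algebra homomorphism $\rho:\Lambda W\to\Omega^*$ and cochains $\kappa_v$
by
$$\rho(v)=Ec_v+h\rho(d_\lambda v),\qquad \kappa_v=I\rho(d_\lambda v).$$
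By naturality, the value of $\kappa_v$ on a simplex of dimension
$\deg v+1$ is given by a single polynomial over $\Q.$ Its variables are
$\lambda$ and the values of the $c_u,$ $u<v,$ on the faces of the
simplex. It vanishes when all $c_u$ are zero.

Replacing $v$ by a multiple multiplies $\kappa_v$ by the same factor. So,
after rescaling the basis elements one by one, we may assume that these
polynomials have integer coefficients at $\lambda=0.$ There are finitely
many coefficients. Hence for each $e$ we can choose an integer
$\lambda_e>0$ at which all of them are integers congruent mod $e!$ to
their values at $0.$

For $\lambda=0$ or $\lambda_e,$ let $P_\lambda$ be the simplicial set
whose $n$-simplices are the families $(c_v)$ of integral cochains on
$\Delta^n$ satisfying
\begin{equation}\label{MC}
\delta c_v=\kappa_v\quad\text{for all }v.
\end{equation}
Let $Q_e$ be the simplicial set of solutions of (\ref{MC}) mod $e!.$ It
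is the same for $\lambda=0$ and $\lambda=\lambda_e,$ so we have reduction
maps
\begin{equation}\label{reductions}
P_0\to Q_e,\qquad P_{\lambda_e}\to Q_e,\qquad Q_{e+1}\to Q_e.
\end{equation}

\begin{lemma}\label{towers}
$P_\lambda$ is an iterated principal fibration with fibers
$K(\Z,\deg v),$ and $(\Lambda W,d_\lambda)$ is a model of it. Similarly,
$Q_e$ is an iterated principal fibration with fibers $K(\Z/e!,\deg v).$
The maps (\ref{reductions}) respect these fibrations and reduce the
coefficients on the fibers.
\end{lemma}

\begin{proof}
Add the generators one at a time. Suppose that on the space defined by
the $u<v$ the map $\rho$ of the tautological cochains is a
quasi-isomorphism of differential algebras. Then $\kappa_v$ is an
integral cocycle there, and the equation $\delta c_v=\kappa_v$ defines
the principal fibration which it classifies. On the total space,
(\ref{dupont}) gives
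$$d\rho(v)=E\kappa_v+dh\rho(d_\lambda v)=\rho(d_\lambda v).$$
On the fiber over zero, $\rho(v)=Ec_v$ represents the fundamental class.
So $\rho$ is again a quasi-isomorphism, by the theorem on models of
fibrations, \cite[Thm. 15.3]{FHT}.

For $Q_e$ we show at the same time that $P_0\to Q_e$ is onto. If this
holds at one stage, then $\kappa_v$ is a cocycle mod $e!$ at that stage
of $Q_e,$ and so it defines a principal fibration. Surjectivity passes to
the next stage because every mod $e!$ cocycle on $\Delta^n$ lifts to an
integral cocycle.
\end{proof}

\subsection{Comparison of cohomology}

Fix a non-principal ultrafilter $\U$ on the positive integers. ``Almost
all $e$'' will mean all $e$ in a set belonging to $\U.$ Let $Q_e$ be any
inverse sequence of connected spaces, defined for large $e.$ We call a
family of maps $Z_e\to Q_e$ from connected spaces an {\em approximation}
if, for every prime $\ell$ and every $i,$ the natural map to the
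ultraproduct
$$\varinjlim H^i(Q_e;\F_\ell)\to{\textstyle\prod_\U}\,H^i(Z_e;\F_\ell)$$
is an isomorphism. No maps between the $Z_e$ are required.

\begin{lemma}\label{compare}
Let $Z_e\to Q_e$ be an approximation. Let $Z_e'\to Z_e$ and
$Q_e'\to Q_e$ be fibrations with trivial monodromy on the cohomology of
the fibers. Let $Z_e'\to Q_e'$ and $Q_{e+1}'\to Q_e'$ cover the given
maps. Assume that on the fibers they are either
\begin{enumerate}
\item the identity of one connected space of finite type, or
\item the reductions from $K(\Z,n)$ and $K(\Z/(e+1)!,n)$ to
$K(\Z/e!,n).$
\end{enumerate}
Then $Z_e'\to Q_e'$ is an approximation.
\end{lemma}

\begin{proof}
Direct limits and ultraproducts are exact. So we get a map from the
direct limit of the Serre spectral sequences of $Q_e'\to Q_e$ to the
ultraproduct of those of $Z_e'\to Z_e.$ The fiber of $Z_e'\to Z_e$ is
independent of $e$ and has finite cohomology groups. Hence the map is an
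isomorphism on $E_2,$ where in case (2) we use the standard isomorphism
$$\varinjlim H^*(K(\Z/e!,n);\F_\ell)\cong H^*(K(\Z,n);\F_\ell),$$
\cite[\S 6]{AM}. Both spectral sequences lie in the first quadrant, so
the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{congruent}}

Let $f=\dim F_0$ and choose $D>\max(f,\dim Y)+2.$ The space $P_0$ is a
product of simply connected spaces of finite type, each rationally
equivalent to a factor of $F_0.$ So there is a rational equivalence
$g:F_0\to P_0.$ The map $(g,j):F_0\to P_0\times K$ has finite relative
homotopy groups. Its Moore--Postnikov tower consists of principal
fibrations, \cite[Thm. 4.71]{Hatcher}. Refining it, we obtain simply
connected spaces and a factorization
$$F_0\to Z^l\to\dots\to Z^0=P_0\times K$$
in which the first map is $(D+1)$-connected and each $Z^{i+1}\to Z^i$ is
principal with fiber $K(\Z/\ell_i,m_i),$ $\ell_i$ prime, $m_i\geq 1.$

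We now copy this tower over $P_{\lambda_e}\times K.$ Put
$Z_e^0=P_{\lambda_e}\times K$ and $Q_e^0=Q_e\times K.$ By Lemmas
\ref{towers} and \ref{compare}, both $Z^0\to Q_e^0$ and $Z_e^0\to Q_e^0$
are approximations. Suppose that we have approximations $Z^i\to Q_e^i$
and $Z_e^i\to Q_e^i,$ the first compatible with the inverse sequence.
Since $Z^i$ has finite type,
\begin{equation}\label{transport}
H^*(Z^i;\F_\ell)\cong\varinjlim H^*(Q_e^i;\F_\ell)\cong
{\textstyle\prod_\U}\,H^*(Z_e^i;\F_\ell)
\end{equation}
in each degree. In particular, the class which defines $Z^{i+1}$ comes
from some $Q_{e_0}^i.$ Pull back the corresponding principal fibration to
$Q_e^i,$ $Z_e^i$ and $Z^i,$ for $e\geq e_0.$ This defines $Q_e^{i+1}$ and
$Z_e^{i+1},$ and recovers $Z^{i+1}$ up to fiber homotopy equivalence. By
Lemma \ref{compare} we again have two approximations.

The spaces $Z_e^{i+1}$ remain simply connected for almost all $e.$ This
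is clear if $m_i>1.$ If $m_i=1,$ the defining class in
$H^2(Z^i;\F_{\ell_i})$ is non-zero, because $Z^{i+1}$ is simply
connected. By (\ref{transport}) it is non-zero on almost all $Z_e^i.$

Apply (\ref{transport}) with $i=l$ and $\ell=p.$ In degrees at most $D,$
lift a basis of $H^*(Z^l;\F_p)=H^*(F_0;\F_p)$ to some $Q_{e_0}^l.$ For
almost all $e$ the lifts restrict to a basis of $H^*(Z_e^l;\F_p)$ in
these degrees. Moreover, for almost all $e$ the maps from $H^*(K;\F_p)$
have the same matrices in the two bases. Fix such an $e$ for which
$Z=Z_e^l$ is simply connected. Then $Z$ has finite type,
$Z\sim P_{\lambda_e}\sim Y,$ and
$$H_i(Z;\F_p)=0\quad\text{for } f<i\leq D.$$
It follows that $H_f(Z;\Z)$ has no $p$-torsion and that $H_i(Z;\Q)=0$ for
all $i>f.$

Let $F\to Z$ be the $f$th stage of a homology decomposition,
\cite[Thm. 4H.3]{Hatcher}. Thus $F$ is a simply connected finite complex
of dimension at most $f+1,$ the map is an isomorphism on integral
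homology up to degree $f,$ and $F$ has no homology above degree $f.$ By
the last two observations, $F\to Z$ is a rational equivalence and an
isomorphism on mod $p$ cohomology up to degree $D.$ The composite
$j':F\to Z\to K$ has the required property. \qed


\section{Proofs of the main results}

In this section $G=\Z/p,$ and $H_G^*$ and $H^G_*$ denote Borel cohomology
and homology with coefficients in $\F_p.$ Maps are replaced by inclusions
into mapping cylinders when relative groups are formed.

\subsection{Proof of Theorem \ref{replace}}
\label{sReplace-proof}

Let $G$ act on $\C$ by the $p$th roots of unity and let $\Sigma_i$ be the
unit sphere of $\R^{n_i+1}\oplus\C.$ Then $X_0=\prod\Sigma_i$ has fixed
set $F_0=\prod S^{n_i},$ and $G$ acts trivially on $H_*(X_0;\Z).$ Put
$r=\dim X_0+1.$

{\em Step 1: a target for the new fixed set.}
Attach free $G$-cells to $\Sigma_i$ to kill its homotopy groups above
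degree $r+2.$ Call the result $\Sigma_i',$ and let
$$A_i=Map(EG,\Sigma_i'),\qquad A={\textstyle\prod}\, A_i.$$
The constant maps give an equivariant map $X_0\to A,$ which is
$(r+3)$-connected as a map of spaces.

The fixed set $A_i^G$ is the homotopy fixed set of $\Sigma_i'.$ So
$\pi_{n_i}(A_i^G)$ has a finite filtration by subquotients of the groups
$H^a(G;\pi_{n_i+a}(\Sigma_i')).$ These vanish for $a=0$ and are finite
for $a>0.$ Hence $S^{n_i}\to A_i^G$ has finite order, and it extends over
a Moore space $K_i=S^{n_i}\cup_m e^{n_i+1},$ $m\geq 1.$ The product
$K=\prod K_i$ has finite homotopy groups, and $F_0\to A^G$ factors
through it.

Proposition \ref{congruent} now gives $F\sim Y$ and a map
$F\to K\to A^G.$ The restriction
$$H_G^*(A)\to H^*(BG;\F_p)\otimes H^*(K;\F_p)\to
H^*(BG;\F_p)\otimes H^*(F;\F_p)$$
is identified by $1\otimes\theta$ with the restriction to $F_0.$
Therefore $H_G^i(A,F)$ and $H_G^i(A,F_0)$ have the same dimension for
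every $i.$ We have $H_G^{r+2}(A,X_0)=0,$ and the action on
$X_0\setminus F_0$ is free and of dimension less than $r.$ Hence
\begin{equation}\label{vanish}
H_G^{r+2}(A,F)=0.
\end{equation}

{\em Step 2: a projective module.}
The spaces $F$ and $A$ are simply connected and of finite type, and
$\dim F\leq r.$ Attach finitely many free $G$-cells of dimensions
$2,\dots,r$ to $F$ so as to obtain an $r$-connected equivariant map
$X'\to A.$ Since $H_i(A;\Z)=0$ for $r\leq i\leq r+2,$ the only integral
homology of $(A,X')$ in degrees at most $r+2$ is
$$J=H_{r+1}(A,X';\Z)=H_r(X';\Z).$$
This is a finitely generated $\Z G$-module, free over $\Z.$ The Serre
spectral sequence gives
$$H_G^{r+2}(A,X')=H^1(G;Hom(J,\F_p)).$$
This group embeds in $H_G^{r+2}(A,F)$ because $H_G^{r+1}(X',F)=0,$ so it
is zero by (\ref{vanish}). Every non-free indecomposable $\F_pG$-module
has non-zero $H^1.$ Thus $J/pJ$ is free over $\F_pG,$ and so $J$ is
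projective over $\Z G,$ \cite[VI.8]{Brown}.

{\em Step 3: $J$ is stably free.}
Let $\zeta$ be a primitive $p$th root of unity and $R=\Z[\zeta,1/p].$ The
functor $-\otimes_{\Z G}R$ is exact and kills modules with trivial
action. The action is trivial on $H_*(F;\Z)$ and on
$H_i(X';\Z)=H_i(X_0;\Z)$ for $i<r.$ Therefore the finite free complex
$C_*(X',F)\otimes_{\Z G}R$ has only one non-zero homology module, namely
the projective module $J\otimes_{\Z G}R.$ Hence this module is stably
free. By Rim's theorem \cite{Rim}, the map
$\tilde K_0(\Z G)\to\tilde K_0(\Z[\zeta])$ is an isomorphism. So is
$\tilde K_0(\Z[\zeta])\to\tilde K_0(R),$ since the only prime over $p$ is
the principal ideal $(1-\zeta).$ Thus $J$ is stably free.

{\em Step 4: the last cells.}
Wedge free orbits of $r$-spheres onto $X'$ at a point of $F,$ mapping
them constantly to $A,$ until $J$ is free. By the Hurewicz theorem
$J=\pi_{r+1}(A,X').$ Attach free orbits of $(r+1)$-cells along a basis of
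$J.$ We obtain a simply connected finite $G$-complex $X$ with $X^G=F,$
and a map $X\to A$ which is an isomorphism on homology below degree $r.$
Moreover, $X$ has no homology in degrees $\geq r.$ Since
$\dim X\leq r+1,$ this map lifts, non-equivariantly and up to homotopy,
to $X_0.$ The lift is a homotopy equivalence by Whitehead's theorem. \qed

\subsection{Proof of Theorem \ref{Zp}, (i)$\Rightarrow$(ii)}
\label{sZp-proof}

We may assume that $Y$ is rationally non-trivial, by multiplying it by
$S^3.$ Proposition \ref{degenerate} and Theorem \ref{replace} give a
finite $G$-complex $X,$ homotopy equivalent to a product $X_0$ of $k$
spheres, with fixed set $F\sim Y\times S.$ We thicken $X$ equivariantly,
as in \cite{Jones, EL}, and pass to the boundary. Poincar\'e duality will
identify the fixed set of the boundary.

Since $F$ is elliptic, $H^*(F;\Q)$ satisfies Poincar\'e duality,
\cite{Halperin}. Let $f$ be its formal dimension. Choose
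$a,b\geq 2\dim X+6$ with $a-f$ even. Let $N_0\subset\R^a$ be a smooth
regular neighborhood of a polyhedron homotopy equivalent to $F$ and of
the same dimension.

Start with $N_0\times D(\C^b)\subset\R^a\oplus\C^b.$ We attach a free
orbit of handles for each free orbit of cells of $X,$ maintaining an
equivariant stable isomorphism of the tangent bundle with the product
bundle with fiber $\R^a\oplus\C^b.$ At each stage the manifold has
handles of index at most $\dim X,$ and its fixed set has codimension
$2b.$ By general position, the next attaching map is homotopic to an
embedding of a sphere in the free part of the boundary, disjoint from its
translates. Its normal bundle is trivial, and it can be framed so that
the stable trivialization extends over the handle, \cite[\S\S 5--6]{KM}.
The other handles of the orbit are the translates of this one.

After rounding corners we have a compact, smooth, stably parallelizable
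$G$-manifold $N\simeq X.$ Put $M=\partial N.$ Then $M^G=\partial N_0,$
and both $M$ and $M^G$ are simply connected.

The homotopy equivalence $X_0\to N$ is homotopic to an embedding in the
interior. Its normal bundle is stably trivial and of rank greater than
$\dim X_0,$ so it is trivial. The complement of an open tubular
neighborhood is a simply connected $h$-cobordism. By the $h$-cobordism
theorem, $M$ is diffeomorphic to the product of $X_0$ and a sphere.

By Lefschetz duality, $H^*(N_0,\partial N_0;\Q)\cong H_{a-*}(F;\Q)$ as
modules over $H^*(F;\Q).$ By Poincar\'e duality for $F,$ this module is
free on one class of degree $a-f.$ Since $a-f>\dim F,$ this class is the
coboundary of some $u\in H^{a-f-1}(\partial N_0;\Q),$ and
$H^*(\partial N_0;\Q)$ is free over $H^*(F;\Q)$ on $1$ and $u.$ The
degree of $u$ is odd. Hence the map
$\partial N_0\to F\times K(\Q,a-f-1)$ is a rational equivalence, and
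$$M^G\sim Y\times S\times S^{a-f-1}.$$

The exact sequence of $(N_0,\partial N_0)$ also gives
$$\dim H^*(M^G;\F_p)=2\dim H^*(F;\F_p)=2^{k+1}=\dim H^*(M;\F_p).$$
Finally, $G$ preserves the orientation of $N.$ By the construction of
$X,$ it acts trivially on $H_*(N;\Z).$ By duality it acts trivially on
$H^*(M;\Z).$ \qed

\subsection{Proof of Theorem \ref{Zp}, (ii)$\Rightarrow$(i)}
\label{sConverse}

Let $F=M^G$ and $n=\dim M,$ and choose a base point in $F.$ For a based
space $Z,$ consider the cosimplicial model $i\mapsto Z^i$ of the loop
space $\Omega Z,$ \cite{Rector}. Let $T_m(Z)$ be the total complex of its
normalized mod $p$ chains, truncated at $i=m.$ There is a natural map
$C_*(\Omega Z)\to T_m(Z).$ The complex $T_m(Z)$ has a natural filtration
whose quotients are equivalent to the reduced chains of the smash powers
$Z^{\wedge i},$ $i\leq m,$ shifted down by $i.$

Since $F$ is simply connected, the Eilenberg--Moore spectral sequence of
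$\Omega F$ converges, and its layers with $i>m$ have no homology in
degrees $\leq m.$ Hence $H_j(\Omega F;\F_p)\to H_j(T_m(F))$ is injective
for $j\leq m.$

The pair $(M^{\wedge i},F^{\wedge i})$ has only free cells, of dimension
at most $in.$ Therefore $H^G_{mn}(T_m(F))\to H^G_{mn}(T_m(M))$ is
injective. It follows that the subspace
$$\bigoplus_{j\leq m}H_j(\Omega F;\F_p)\otimes H_{mn-j}(BG;\F_p)\subset
H^G_{mn}(\Omega F)$$
injects into $H^G_{mn}(T_m(M)).$ This injection factors through
$H^G_{mn}(\Omega M).$ Since $G$ is cyclic, $\dim H_i(G;V)\leq\dim V$ for
every $\F_pG$-module $V.$ Thus, if $M$ has $k$ factors,
$$\sum_{j\leq m}\dim H_j(\Omega F;\F_p)\leq
\sum_{j\leq mn}\dim H_j(\Omega M;\F_p)\leq(mn+1)^k.$$
So the rational homology of $\Omega F$ grows at most polynomially. For a
simply connected finite complex which is not elliptic, it grows
exponentially, \cite[\S 33]{FHT}. Hence $F$ is elliptic, and so is $Y.$
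\qed

\subsection{Proof of Theorem \ref{torus}}
\label{sTorus-proof}

Let $T=S^1$ and let $z$ be its standard complex representation.

\begin{lemma}\label{extend}
Let $M$ be a closed smooth $T$-manifold with fixed set $F,$ and let $\xi$
be a stably complex real vector bundle of constant rank over $F.$ Then
there is a real $T$-vector bundle $\eta$ over $M,$ trivial as a vector
bundle, such that $(\eta|_F)^T\cong\xi.$
\end{lemma}

\begin{proof}
Let $\xi'$ be a complex bundle stably isomorphic to $\xi.$ Give the
normal bundle $\nu$ of $F$ the complex structure in which all weights are
positive. Multiply its Thom class in equivariant $K$-theory,
\cite[\S 3]{Segal}, by $(1-z)[\xi'],$ and let $\alpha\in K_T(M)$ be the
image of the product. Then $\alpha$ maps to zero in $K(M),$ and
$$\alpha|_F=(1-z)\,[\xi']\sum_j(-1)^j[\Lambda^j\nu]\in K(F)[z,z^{-1}].$$
The coefficient of $z^0$ here is $[\xi'].$ Write
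$\alpha=[\eta_1]-[M\times U]$ with $U$ a representation,
\cite[\S 2]{Segal}. Then $\eta_1$ is stably trivial as a vector bundle.
After adding trivial summands, $(\eta_1|_F)^T\cong\xi\oplus\R^b$ for some
$b.$

It remains to remove $\R^b.$ Extend its standard frame to invariant
sections $s_1,\dots,s_b$ of $\eta_1.$ They are independent on an
invariant open neighborhood $O$ of $F.$ Let $q$ be a common multiple of
the orders of the finite isotropy groups. Each non-fixed orbit admits a
non-zero equivariant map to $z^q,$ and this map extends to $M.$ By
compactness there is an equivariant map $u:M\to(z^q)^{\oplus l}$ with no
zeros outside $O.$ In
$$\eta_1\oplus\big((z^q)^{\oplus l}\big)^{\oplus b}\oplus
z^{\oplus(\dim M+1)}$$
consider the sections $s_i+u_i,$ where $u_i$ is $u$ placed in the $i$th
block. They are invariant and everywhere independent. Let $\eta$ be their
orthogonal complement. The map $u$ vanishes on $F,$ so
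$(\eta|_F)^T\cong\xi.$ The bundle $\eta$ is stably trivial and of rank
greater than $\dim M,$ so it is trivial.
\end{proof}

We may take $\eta$ to be smooth. Its sphere bundle is diffeomorphic to
$M\times S^m,$ and the fixed set is the sphere bundle of $\xi.$ The
difference of the ranks of $\eta$ and $\xi$ is positive and even. Theorem
\ref{torus} follows by induction on the height, starting from a point.
\qed

\subsection{Proof of Corollary \ref{torus-Q}}
\label{sCor-proof}

We need a standard fact about characteristic classes; compare
\cite{BK}.

\begin{lemma}\label{bundles}
Let $B$ be a finite complex and $n\geq 1.$ Every class in $H^{2n}(B;\Q)$
has a non-zero multiple which is $c_n$ of a complex bundle of rank $n.$
Every class in $H^{4n}(B;\Q)$ has a non-zero multiple which is $p_n$ of a
stably complex real bundle of rank $2n+1.$
\end{lemma}

\begin{proof}
Let $C$ be $BU(n)$ or the homotopy pullback of $BSO(2n+1)$ and $BU$ over
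$BSO.$ It is simply connected and of finite type. Its rational cohomology
is a polynomial algebra with $c_n,$ respectively $p_n,$ among the
generators. So there is a rational equivalence from $C$ to a product of
spaces $K(\Z,2i)$ which has this class as the coordinate in one factor,
$K.$

We try to lift the inclusion of $K$ through the Moore--Postnikov stages
of this map. The obstructions lie in the reduced cohomology of $K$ with
finite coefficients. Each is killed by precomposing with multiplication
by a suitable positive integer on $K,$ because the telescope of these
maps is rational. So a non-zero multiple of the inclusion lifts through
any given finite number of stages. Since $B$ is finite dimensional, this
is enough.
\end{proof}

(1) Let $\Lambda(v_1,\dots,v_k)$ be a minimal algebra on odd generators,
ordered so that $dv_j$ involves only earlier ones. Suppose that a tower
$B_{j-1}$ has the model $\Lambda(v_1,\dots,v_{j-1}).$ By Lemma
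\ref{bundles} it carries a complex bundle of rank $(\deg v_j+1)/2$ whose
Euler class is a non-zero multiple of $[dv_j].$ The sphere bundle $B_j$
has the model $\Lambda(v_1,\dots,v_j).$ Now apply Theorem \ref{torus} to
$B_k.$

(2) Let $(\Lambda V,d)$ be the given model, with even generators $x_i.$
Choose $s\geq 1$ such that all $x_i^{2^s}$ are exact, and adjoin odd
generators $z_i$ with $dz_i=x_i^{2^s}.$ The result is a model of
$Y\times S.$ It is obtained from $\bigotimes_i\Lambda(x_i,z_i)$ by
adjoining the odd generators of $V$ one at a time. By the argument for
(1), it suffices to find for each $i$ a tower with rational cohomology
$\Q[x_i]/(x_i^{2^s}).$

Start with the sphere of dimension $2^{s-1}\deg x_i.$ Suppose that a
tower has cohomology $\Q[t]/(t^m),$ with $\deg t=4n.$ Choose over it a
stably complex bundle of rank $2n+1$ whose class $p_n$ is a non-zero
multiple of $t.$ On its sphere bundle, the Euler class $t'$ of the
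vertical tangent bundle is non-zero on the fiber and satisfies
$t'^2=p_n.$ By the Leray--Hirsch theorem the sphere bundle has cohomology
$\Q[t']/(t'^{2m}).$ After $s-1$ such steps we reach the required tower.
\qed

\begin{thebibliography}{CWY}
\bibitem[Al]{Allday} C. Allday, On the rational homotopy of fixed point
sets of torus actions, {\em Topology} {\bf 17} (1978), 95--100.
\bibitem[AHP]{AHP} C. Allday, B. Hanke, V. Puppe, Poincar\'e duality in
P. A. Smith theory, arXiv:math/0205227.
\bibitem[AP]{AP} C. Allday, V. Puppe, Cohomological Methods in
Transformation Groups, Cambridge Univ. Press, 1993.
\bibitem[AM]{AM} M. Artin, B. Mazur, Etale Homotopy, Lecture Notes in
Math. 100, Springer, 1969.
\bibitem[BK]{BK} I. Belegradek, V. Kapovitch, Obstructions to nonnegative
curvature and rational homotopy theory, {\em J. Amer. Math. Soc.}
{\bf 16} (2003), 259--284.
\bibitem[Bre]{Bredon} G. E. Bredon, Introduction to Compact
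Transformation Groups, Academic Press, 1972.
\bibitem[Bro]{Brown} K. S. Brown, Cohomology of Groups, Springer, 1982.
\bibitem[CWY]{CWY} S. Cappell, S. Weinberger, M. Yan, Fixed point sets
and the fundamental group I: semi-free actions on $G$-CW-complexes,
{\em Proc. Roy. Soc. Edinburgh Sect. A}.
\bibitem[Du]{Dupont} J. L. Dupont, Simplicial de Rham cohomology and
characteristic classes of flat bundles, {\em Topology} {\bf 15} (1976),
233--245.
\bibitem[EL]{EL} A. L. Edmonds, R. Lee, Fixed point sets of group actions
on Euclidean space, {\em Topology} {\bf 14} (1975), 339--345.
\bibitem[Ek]{Ekedahl} T. Ekedahl, On minimal models in integral homotopy
theory, {\em Homology Homotopy Appl.} {\bf 4} (2002), 191--218.
\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, Rational
Homotopy Theory, Springer, 2001.
\bibitem[Ge]{Getzler} E. Getzler, Lie theory for nilpotent
$L_\infty$-algebras, {\em Ann. of Math.} {\bf 170} (2009), 271--301.
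\bibitem[Hal]{Halperin} S. Halperin, Finiteness in the minimal models of
Sullivan, {\em Trans. Amer. Math. Soc.} {\bf 230} (1977), 173--199.
\bibitem[Han]{Hanke} B. Hanke, The stable free rank of symmetry of
products of spheres, {\em Invent. Math.} {\bf 178} (2009), 265--298.
\bibitem[Hat]{Hatcher} A. Hatcher, Algebraic Topology, Cambridge Univ.
Press, 2002.
\bibitem[Jo]{Jones} L. Jones, The converse to the fixed point theorem of
P. A. Smith I, {\em Ann. of Math.} {\bf 94} (1971), 52--68.
\bibitem[KM]{KM} M. Kervaire, J. Milnor, Groups of homotopy spheres I,
{\em Ann. of Math.} {\bf 77} (1963), 504--537.
\bibitem[Ko]{Kostant} B. Kostant, Lie algebra cohomology and the
generalized Borel--Weil theorem, {\em Ann. of Math.} {\bf 74} (1961),
329--387.
\bibitem[No]{Nomizu} K. Nomizu, On the cohomology of compact homogeneous
spaces of nilpotent Lie groups, {\em Ann. of Math.} {\bf 59} (1954),
531--538.
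\bibitem[Pu]{Puppe} V. Puppe, Cohomology of fixed point sets and
deformation of algebras, {\em Manuscripta Math.} {\bf 23} (1978),
343--354.
\bibitem[Re]{Rector} D. L. Rector, Steenrod operations in the
Eilenberg--Moore spectral sequence, {\em Comment. Math. Helv.} {\bf 45}
(1970), 540--552.
\bibitem[Ri]{Rim} D. S. Rim, Modules over finite groups, {\em Ann. of
Math.} {\bf 69} (1959), 700--712.
\bibitem[Se]{Segal} G. Segal, Equivariant $K$-theory, {\em Publ. Math.
IH\'ES} {\bf 34} (1968), 129--151.
\bibitem[Si]{Sikora} A. S. Sikora, Torus and $\Z/p$ actions on manifolds,
arXiv:math/0205013.
\bibitem[Su]{Su} J. C. Su, Periodic transformations on the product of two
spheres, {\em Trans. Amer. Math. Soc.} {\bf 112} (1964), 369--380.
\bibitem[Va]{VandeBogert} K. VandeBogert, Carlsson's conjecture and the
generalized total rank conjecture in characteristic two,
arXiv:2607.22844.
\bibitem[Zo]{Zoller} L. Zoller, Torus equivariant algebraic models and
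compact realization, arXiv:2106.00363.
\end{thebibliography}

\end{document}
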